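\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\e}{\epsilon}
\newcommand{\D}{\mathbf{D}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\title[H\"older regularity without a maximum principle]{H\"older regularity for nondivergence equations with a time derivative of order larger than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Krylov--Safonov H\"older estimate for nondivergence equations with measurable coefficients and a Marchaud or Caputo derivative of order $\alpha\in(1,\alpha_0]$. Here $\alpha_0>1$ depends only on the dimension and the ellipticity constants, which are arbitrary. In this range the strong maximum principle and the weak Harnack inequality are false. We also show that $\alpha_0$ must tend to $1$ as the ellipticity ratio tends to infinity.
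\end{abstract}

\maketitle

\section{Introduction}

We consider the fractional diffusion-wave equation
\begin{equation}\label{e:main}
 \partial_t^\alpha u-a_{ij}(x,t)D_{ij}u=f,\qquad 1<\alpha<2,
\end{equation}
where the matrix $(a_{ij})$ is only assumed to be measurable with eigenvalues in $[\lambda,\Lambda]$. We prove a H\"older estimate for $\alpha$ up to a threshold larger than one. To explain why the order one looks like a barrier, we begin with what is known below it.

For $\alpha=1$ the estimate is the theorem of Krylov and Safonov \cite{ks80}, extended to viscosity solutions by Wang \cite{w92}. Versions for operators that are nonlocal in space were proved by Caffarelli and Silvestre \cite{cs09} and by Chang Lara and D\'avila \cite{cd14}. For $\alpha<1$, equations in divergence form were treated by Zacher \cite{z13} and by Allen, Caffarelli and Vasseur \cite{acv16}. Allen \cite{a18a,a18b} treated nondivergence equations that are nonlocal in both space and time. His estimates stay bounded as $\alpha$ increases to $1$, and this suggests asking what happens on the other side of $1$. All of these proofs use the maximum principle or its energy counterpart.

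For $1<\alpha<2$, equation \eqref{e:main} lies between the heat and wave equations and models viscoelastic media with singular memory \cite{sw89,p93}. Sobolev estimates are known in this range when the coefficients are continuous or have vanishing mean oscillation \cite{kkl17,dl22}. Energy methods give regularity for some quasilinear problems in one space dimension \cite{e96}. For time fractional equations whose coefficients are measurable in time but regular in space, see \cite{dk19,cr26}. We know of no earlier H\"older estimate for \eqref{e:main} with $\alpha>1$ and general measurable coefficients.

In divergence form, H\"older estimates are known to survive small perturbations that destroy the maximum principle \cite{au96}. In nondivergence form with measurable coefficients there is no weak formulation and no $L^p$ theory for $D^2u$ on which to base such an argument.

\subsection{The Marchaud and Caputo Derivatives}
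Write $\alpha=1+\theta$. The Marchaud derivative of order $\alpha$ is
\begin{equation}\label{e:march}
 \partial_t^\alpha u(t)=c_\theta\int_0^\infty\frac{u(t-s)-u(t)+su'(t)}{s^{1+\alpha}}\,ds,
 \qquad c_\theta=\frac{\alpha\theta}{\Gamma(1-\theta)}>0 .
\end{equation}
Its symbol is $(i\tau)^\alpha$, and it annihilates affine functions. If $u\in C^2$ vanishes for $t\le0$, it is the Caputo derivative of $u$.

At an interior maximum, \eqref{e:march} gives $\partial_t^\alpha u\le0$. This is the opposite of the sign that a maximum principle needs, and the difficulty is real. Let $\lambda<\Lambda$, and let $\psi\ge0$ be a smooth bump supported far in the past. Then $\partial_t^\alpha\psi$ is positive and almost constant on $[-1,0]$. After multiplying $\psi$ by a constant, the nonnegative function $u=|x|^2+\psi(t)$ solves $\partial_t^\alpha u=a(t)\Delta u$ for $-1\le t\le0$, with $\lambda\le a\le\Lambda$. It vanishes at $x=0$ for all these times. So the strong maximum principle and the weak Harnack inequality fail for every $\alpha>1$.

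Nor is $\partial_t^\alpha$ a small perturbation of $\partial_t$. The quotient of the two symbols has modulus $|\tau|^\theta$, which is unbounded.

\subsection{Main Results}
Let $M^+(X)$ and $M^-(X)$ be the maximum and the minimum of $\tr(aX)$ over $\lambda I\le a\le\Lambda I$. If $|f|\le A$, a solution of \eqref{e:main} satisfies
\begin{equation}\label{e:pucci}
 \partial_t^\alpha u-M^+(D^2u)\le A,\qquad \partial_t^\alpha u-M^-(D^2u)\ge -A .
\end{equation}

\begin{theorem}\label{t:main}
Let $n\ge1$ and $0<\lambda\le\Lambda$. There are $\alpha_0>1$, $\beta\in(0,1)$ and $C$, depending only on $n,\lambda,\Lambda$, for which the following holds whenever $1<\alpha\le\alpha_0$. Let $u$ be bounded and measurable in $B_1\times(-\infty,0]$ and of class $C^2$ in $B_1\times[-2,0]$. If \eqref{e:pucci} holds in $Q_1$, then
\[
 |u(x,t)-u(x',t')|\le C(\sup|u|+A)\big(|x-x'|^\beta+|t-t'|^{\alpha\beta/2}\big)
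\]
for all $(x,t),(x',t')\in Q_{1/2}$.
\end{theorem}

A restriction on $\alpha$ in terms of the ellipticity ratio is necessary.

\begin{theorem}\label{t:example}
For every $\alpha\in(1,2)$ there is a smooth positive periodic function $a(t)$ such that $\partial_t^\alpha u=a(t)\Delta u$ has a smooth bounded nonconstant solution in $\R^{n+1}$. For this $\alpha$ and $\Lambda/\lambda\ge\max a/\min a$, bounded smooth solutions of \eqref{e:main} with $f=0$ have no common modulus of continuity.
\end{theorem}

Without a maximum principle even a bound on $\sup|u|$ is not obvious. It follows from Theorem \ref{t:main}, as do the estimates of Evans--Krylov type for nonlinear equations.

\begin{corollary}\label{c:main}
Let $1<\alpha\le\alpha_0$, and let $u\in C^2(\R^n\times(-\infty,T])$ be bounded together with its derivatives of order at most two. Let $T>0$.
\begin{itemize}
\item[(i)] If \eqref{e:pucci} holds everywhere with $A=0$, then $u$ is constant.
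\item[(ii)] If \eqref{e:pucci} holds everywhere and $u=0$ for $t\le0$, then
\[
 \sup|u|+T^{\alpha\beta/2}[u]_\beta\le CT^\alpha A .
\]
\item[(iii)] Suppose that $u=0$ for $t\le0$ and $\partial_t^\alpha u=F(D^2u)+f$. Here $f$ is Lipschitz, $F(0)=0$, and $M^-(X-X')\le F(X)-F(X')\le M^+(X-X')$. Then the $C^\beta$ norms of $Du$ and $\partial_tu$ are at most $C_T\operatorname{Lip}f$. If $F$ is convex or concave, the same bound holds for $\sup_t\|D^2u(\cdot,t)\|_{C^{\beta'}}$, where $\beta'=\beta'(n,\lambda,\Lambda)>0$.
\end{itemize}
\end{corollary}

These are a priori estimates. They involve no regularity of the coefficients, so they pass to limits of classical solutions. The number $\alpha_0$ is obtained by compactness and is not explicit. Our spatial operator is of second order, and we make no claim about the nonlocal spatial operators of \cite{a18b}.

The proof measures how badly a solution violates a viscosity inequality, allowing a small error proportional to its deviation from the test polynomial. We then look at the worst violation over all points and scales. There the solution must be very close to a polynomial that does not solve the equation. Below every point there is therefore a scale at which the solution leaves this polynomial. We truncate the solution at those scales. Because the violation was the worst one, the truncated function satisfies a constant coefficient inequality with a quadratic error. Plancherel's theorem, which is insensitive to the sign in \eqref{e:march}, shows that this is impossible. Both inequalities in \eqref{e:pucci} are used.

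Several ingredients are borrowed. The blow-up in Lemma \ref{l:holder} follows Simon \cite{s97}. Linearizing a smooth operator near a polynomial is the idea of Savin's small perturbation theorem \cite{s07}. Truncating in order to absorb a quadratic error in a linear $L^2$ estimate is familiar from geometric rigidity \cite{fjm02}. The treatment of the envelope adapts an argument of Alvarez, Lasry and Lions \cite{all97}. The Whitney covering and the Marcinkiewicz integral are as in \cite{st70}.

\subsection{Notation}
\begin{itemize}
\item $z=(x,t)$, $|z|=\max(|x|,|t|^{\alpha/2})$, and $rz=(rx,r^{2/\alpha}t)$ for $r>0$. The triangle inequality holds for $|z|$.
\item $\HH=\R^n\times(-\infty,0]$, and $B_r\subset\R^n$ is the closed ball.
\item $Q_r=\{z\in\HH:|z|\le r\}$ and $Q_r(z)=z+Q_r$.
\item $P_r=B_r\times[-r,0]$. This set does not depend on $\alpha$, and $P_1=Q_1$.
\item $[w]_{\gamma,Q}=\sup_{z\ne z'\in Q}|w(z)-w(z')|/|z-z'|^\gamma$.
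\item $\D w=(D^2w,\partial_tw)$, where $D^2$ is the spatial Hessian.
\item A \emph{polynomial} is the sum of a quadratic polynomial in $x$ and a multiple of $t$.
\item A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda$. The letters $C,c$ denote universal constants, and further dependence is shown by subscripts.
\end{itemize}
In Sections \ref{s:frames}--\ref{s:holder} we assume $\theta\le1/10$.

\subsection{Outline}
Section \ref{s:frames} collects the classical facts we use and defines the defect in the viscosity inequalities. Section \ref{s:limits} shows that functions of bounded defect converge to viscosity solutions as $\theta\to0$. Section \ref{s:envelope} constructs the truncation. Section \ref{s:flat} contains the main step, which rules out an extremal defect. Theorem \ref{t:main} and Corollary \ref{c:main} are proved in Section \ref{s:holder}, and Theorem \ref{t:example} in Section \ref{s:example}.

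\section{Viscosity Solutions and the Defect}\label{s:frames}

We first replace Pucci's operator by a smooth one. We write $Z=(X,y)$ with $X$ a symmetric matrix and $y\in\R$, and we use the Euclidean norm for such pairs. Let $\delta_0(Z)=y-M^+(X)$. Let $\phi$ be an even mollifier in the variable $Z$, and put
\[
 \delta(Z)=\int\delta_0(Z+c_*|Z|W)\,\phi(W)\,dW-c_*|Z| .
\]
The function $\delta$ is Lipschitz, positively homogeneous of degree one, and smooth away from $0$. Its gradient differs by $O(c_*)$ from an average of gradients of $\delta_0$. So for a small universal $c_*>0$ and every $Z\neq0$,
\begin{equation}\label{e:ell}
 D\delta(Z)(X',y')=b_0y'-\tr(bX'),\qquad \tfrac12\le b_0\le2,\quad \tfrac\lambda2 I\le b\le2\Lambda I .
\end{equation}
Since $\delta_0$ is concave, we also have
\begin{equation}\label{e:margin}
 \delta(Z)\le y-M^+(X)-c_*|Z| .
\end{equation}

We next recall the theory for $\alpha=1$. A polynomial $q$ \emph{touches $w$ from above} at $z$ if $q(z)=w(z)$ and $q\ge w$ in some $Q_r(z)$. The inequality $\delta(Z+\D w)\le m$ holds in the viscosity sense if $\delta(Z+\D q)\le m$ for all such $q$. Let $S(A)$ be the class of continuous viscosity solutions of \eqref{e:pucci} with $\alpha=1$ and ellipticity constants $\lambda/8$, $8\Lambda$. We use the following results; see \cite{w92,cks00,is13}.
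\begin{itemize}
\item[(F1)] There is a universal $\gamma\in(0,1/10)$ such that $[w]_{3\gamma,Q_{1/2}}\le C\sup_{Q_1}|w|$ for all $w\in S(0)$ in $Q_1$.
\item[(F2)] If $w\in S(0)$ and $w\le0=w(0)$ in $Q_1$, then $w=0$ in $Q_1$.
\item[(F3)] If $w\in S(A)$, then at almost every $z$ there is a polynomial $q$ with $w=q+o(|\cdot-z|^2)$. If $\delta(Z+\D q)\le m$ at almost all of these points, then $\delta(Z+\D w)\le m$ in the viscosity sense.
\end{itemize}
The last assertion follows from the Aleksandrov--Krylov--Tso estimate. Indeed, suppose that $q_1$ touches $w$ strictly from above at $z$. Then the upper contact set of $w-q_1+\eta$ has positive measure for small $\eta>0$. Almost everywhere on it, $D^2w\le D^2q_1$ and $\partial_tw\ge\partial_tq_1$.

By \eqref{e:ell} and Euler's identity, there is a universal $c'>0$ with the following property. If $m\ge0$ and
\begin{equation}\label{e:toS}
 \delta(\pm(Z+\D w))\le m+c'(|Z+\D w|+m)
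\end{equation}
in the viscosity sense (for $w$ and for $-w$), then $w\in S(C(|Z|+m))$.

We return to $\alpha>1$. Let $\mathcal V$ be the space of sums of a polynomial and a function in $C^2_c(\HH)$. For $w\in\mathcal V$ define
\[
 \|w\|=\sup_{R\ge1}R^{\gamma/2-2}[w]_{\gamma,Q_R},\qquad
 \T w(x,t)=c_\theta\int_1^\infty \frac{w(x,t-s)}{s^{1+\alpha}}\,ds .
\]
Splitting \eqref{e:march} at $s=1$ gives
\begin{equation}\label{e:split}
 \partial_t^\alpha w=\T w+\frac{c_\theta}{\theta}\partial_tw-\frac{c_\theta}{\alpha}w
 +c_\theta\int_0^1\frac{w(x,t-s)-w(x,t)+s\partial_tw(x,t)}{s^{1+\alpha}}\,ds,
\end{equation}
where $c_\theta/\theta=1+O(\theta)$. For $z\in Q_R$ we have
\[
 |w(x,t-s)-w(0,-s)|\le R^\gamma(R+s^{\alpha/2})^{2-\gamma/2}\|w\|\qquad(s\ge1).
\]
Therefore
\begin{equation}\label{e:tail}
 |\T w(z)-\T w(0)|\le C_R\,\theta\|w\|\qquad\text{for }z\in Q_R .
\end{equation}
So the memory $\T w$ is almost constant when $\theta$ is small. The constant need not be small, and we have to keep track of it.

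\begin{definition}
A \emph{frame} is a pair $(w,X)$, where $w\in\mathcal V$, $w(0)=0$, and $X$ is a symmetric matrix. Its \emph{jet} is $Z=(X,\T w(0))$, and its \emph{field} is the function $(X+D^2w,\partial_t^\alpha w)$. The frame is \emph{touching} if $w\le0$ in $Q_1$.

Let $z\in\HH$, let $r>0$, and let $q$ be a polynomial with $q(z)=w(z)$. The corresponding \emph{subframe}, with center $z$ and scale $r$, is
\[
 w'(\zeta)=r^{-2}(w-q)(z+r\zeta),\qquad X'=X+D^2q .
\]
\end{definition}

A subframe of a subframe is again a subframe. The field of a subframe at $\zeta$ is the original field at $z+r\zeta$. A change of variables shows that
\begin{equation}\label{e:jet}
 \T w'(0)=c_\theta\int_{r^{2/\alpha}}^\infty\frac{w(x,t-s)-w(z)}{s^{1+\alpha}}\,ds+\frac{c_\theta}\theta\,r^{-2\theta/\alpha}\,\partial_tq .
\end{equation}
Together with \eqref{e:tail}, this gives, for $z\in Q_R$ and $1/R\le r\le R$,
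\begin{equation}\label{e:sub}
 |Z'-Z-\D q|\le C_R\,\theta(\|w\|+|\partial_tq|),\qquad \|w'\|\le C_R(\|w\|+\|q\|).
\end{equation}

\begin{definition}
Let $\e>0$ and $m\ge0$. A frame $(w,X)$ has \emph{defect at most $m$} in a set $Q$ if
\[
 \delta(Z')\le m+\e\|w'\|
\]
for every touching subframe of $(w,X)$ or of $(-w,-X)$ with center in $Q$ and scale at most $1$.
\end{definition}

This property passes to subframes of scale at most $1$, in the corresponding sets. Multiplying a frame by a positive number multiplies $m$ by the same number.

\section{Limits of Approximate Solutions}\label{s:limits}

In this section a \emph{convergent sequence of frames} is a sequence $(w_k,X_k)$ with parameters $\theta_k\to0$ and $\e_k$ such that:
\begin{itemize}
\item $\|w_k\|$ is bounded and $w_k\to w$ locally uniformly;
\item the jets $Z_k$ converge to some $Z$;
\item the defect in $Q_R$ is at most $m_k$, and $m_k\to m$.
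\end{itemize}
If $\|w_k\|+|Z_k|+m_k$ is bounded, the convergence holds along a subsequence.

Suppose that $q$ touches $w$ strictly from above at a point $z$ with $|z|<R$. Then there are $z_k\to z$ and $r_0>0$ such that $q$ plus a constant touches $w_k$ from above at $z_k$ in $Q_{r_0}(z_k)$. For $r\le r_0$, let $w_{k,r}$ be the corresponding touching subframe of scale $r$. By \eqref{e:sub}, for fixed $r$ its norm is bounded and its jet tends to $Z+\D q$. Hence
\begin{equation}\label{e:pass}
 \delta(Z+\D q)\le m+\limsup_{k\to\infty}\e_k\|w_{k,r}\| .
\end{equation}
The same applies to $-w$. In particular, if $\e_k\to0$, $Z=0$ and $m=0$, then $w\in S(0)$.

\begin{lemma}\label{l:holder}
If $\theta$ and $\e$ are smaller than a universal constant, every frame with defect at most $m$ in $Q_2$ satisfies
\[
 [w]_{2\gamma,Q_1}\le C(\|w\|+|Z|+m).
\]
\end{lemma}

\begin{proof}
Otherwise there are frames with $\theta_k,\e_k\to0$, $\|w_k\|+|Z_k|+m_k\le1$ and $[w_k]_{2\gamma,Q_1}\to\infty$. Put $d(z)=2-|z|$ and
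\[
 H_k=\sup\Big\{(d(z)/r)^{2\gamma}\osc_{Q_r(z)}w_k:\ z\in Q_2,\ 0<r\le d(z)/2\Big\}.
\]
These numbers are finite and tend to infinity. Choose $z_k,r_k$ for which the expression is at least $H_k/2$. Let $d_k=d(z_k)$, and let $o_k$ be the corresponding oscillation. Since $o_k\le Cr_k^\gamma$, we have $d_k/r_k\to\infty$. Also $r_k^2/o_k\le C/H_k\to0$.

Take the subframe with center $z_k$, scale $r_k$ and constant $q$, and multiply it by $r_k^2/o_k$. Its function is
\[
 v_k=\big(w_k(z_k+r_k\,\cdot)-w_k(z_k)\big)/o_k .
\]
For $1\le R\le d_k/(10r_k)$, the definition of $H_k$ gives $[v_k]_{\gamma,Q_R}\le CR^\gamma$. For larger $R$, the bound on $\|w_k\|$ gives
\[
 [v_k]_{\gamma,Q_R}\le Cr_k^\gamma o_k^{-1}(1+r_kR)^{2-\gamma/2}\le C(d_k/r_k)^{\gamma}(1+r_kR)^{2-\gamma/2}.
\]
Thus $\|v_k\|\le C$, and $|v_k|\le CR^{2\gamma}$ in $Q_R$ for $1\le R\le1/r_k$. By \eqref{e:jet} and \eqref{e:tail},
\[
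 |\T v_k(0)|\le C\frac{r_k^2}{o_k}+c_{\theta_k}\int_1^{r_k^{-2/\alpha_k}}\frac{|v_k(0,-s)|}{s^{1+\alpha_k}}\,ds\longrightarrow0 .
\]
So the jets of the new frames tend to $0$. Their defects in any fixed cylinder also tend to $0$.

A subsequence converges to some $v\in S(0)$ in $\HH$ with $\osc_{Q_1}v=1$ and $|v|\le CR^{2\gamma}$ in $Q_R$ for $R\geq 1$. But (F1), applied in $Q_R$, gives $\osc_{Q_1}v\le CR^{-\gamma}$. This is a contradiction for large $R$.
\end{proof}

For $r\le1$ write $w^r=r^{-2}w(r\,\cdot)$. Treating the cases $rR\le1$ and $rR\ge1$ separately, we find
\[
 \|w^r\|\le r^{-2}[w]_{\gamma,Q_1}+r^{\gamma/2}\|w\| .
\]
Under the hypotheses of Lemma \ref{l:holder}, interpolation then gives
\begin{equation}\label{e:decay}
 \|w^r\|\le Cr^{-2}\Big((\|w\|+|Z|+m)\sup_{Q_1}|w|\Big)^{1/2}+r^{\gamma/2}\|w\| .
\end{equation}
We define $r_*$ by $r_*^{\gamma/2}=1/4$.

\begin{lemma}\label{l:touch}
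If $\theta$ and $\e$ are smaller than a universal constant, every touching frame with defect at most $m$ in $Q_2$ satisfies
\[
 \|w^{r_*}\|\le\tfrac12\|w\|+C_1(|Z|+m)
\]
with a universal $C_1$.
\end{lemma}

\begin{proof}
Otherwise there are touching frames with $\theta_k,\e_k\to0$, $\|w_k\|=1$ and
\[
 \|w_k^{r_*}\|>\tfrac12+k(|Z_k|+m_k).
\]
The left side is bounded, so $Z_k\to0$ and $m_k\to0$. Any limit $w$ belongs to $S(0)$, and $w\le0=w(0)$ in $Q_1$. By (F2), $\sup_{Q_1}|w_k|\to0$. Now \eqref{e:decay} gives $\limsup\|w_k^{r_*}\|\le1/4$, a contradiction.
\end{proof}

\emph{From now on we fix a universal $\e>0$} for which Lemmas \ref{l:holder} and \ref{l:touch} hold and $2C_1\e\le c'$. The next result says that the term $\e\|w'\|$ leaves no trace in the limit.

\begin{proposition}\label{p:closure}
For a convergent sequence of frames with $\e_k=\e$, the limit satisfies $\delta(Z+\D w)\le m$ in the viscosity sense at all $z\in\HH$ with $|z|<R$.
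\end{proposition}

\begin{proof}
Let $q$ touch $w$ strictly from above at $z$, and let $w_{k,r}$ be as in \eqref{e:pass}. We may take $r_0$ so small that these subframes have defect at most $m_k$ in $Q_2$. Iterating Lemma \ref{l:touch} gives
\begin{equation}\label{e:iter}
 \limsup_{j\to\infty}\ \limsup_{k\to\infty}\|w_{k,\,r_*^jr_0}\|\le2C_1(|Z+\D q|+m).
\end{equation}
By \eqref{e:pass}, and by the same argument for $-w$, the inequalities \eqref{e:toS} hold. So $w\in S(A)$ for some $A$.

Let $z$ be a point at which $w$ has a Taylor polynomial $q$. For $0<\eta<1$ the polynomial
\[
 q_\eta(x',t')=q(x',t')+\eta(|x'-x|^2+t-t')
\]
touches $w$ strictly from above at $z$. Form the subframes $w_{k,r}$ with $q_\eta$. By \eqref{e:iter} and the Taylor expansion, there is a small $r$ for which
\[
 \limsup_k\|w_{k,r}\|\le K,\qquad \limsup_k\sup_{Q_1}|w_{k,r}|\le3\eta ,
\]
where $K$ does not depend on $\eta$. By \eqref{e:decay}, the quantity $\limsup_k\|w_{k,\,\eta^{1/8}r}\|$ tends to $0$ with $\eta$. Hence \eqref{e:pass} gives $\delta(Z+\D q)\le m$. We conclude by (F3).
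\end{proof}

\section{An Envelope}\label{s:envelope}

The order $\alpha$ plays no role in this section. Fix $\kappa\in(0,1)$. For $\zeta=(\xi,s)$ let $\mathfrak c(\zeta)=\frac\kappa2|\xi|^2+\kappa|s|$. For continuous $w$ define
\begin{equation}\label{e:env}
 \Gamma w(z)=\max_\pi\int\big(w(z+\zeta)-\mathfrak c(\zeta)\big)\,d\pi(\zeta),
\end{equation}
where $\pi$ ranges over the probability measures on $P_1$ with $\int\xi\,d\pi=0$. By Carath\'eodory's theorem, an optimal $\pi$ can be chosen with finite support. Clearly $\Gamma w\ge w$. The map $\Gamma$ is $1$-Lipschitz for the supremum norm, and it commutes with the addition of affine functions of $x$.

\begin{lemma}\label{l:local}
There is a universal $c_1>0$ for which \textup{(i)} below holds.
\begin{itemize}
\item[(i)] Replace $P_1$ in \eqref{e:env} by any cylinder $P=B_a\times[-b,0]$ containing $P_{1/100}$. If $|w|\le c_1\kappa$ on $z+P$, every optimal $\pi$ is supported in $P_{1/100}$. In particular, the maximum does not depend on the choice of such a $P$.
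\item[(ii)] Let $a$ be an affine function of $x$, and suppose that $|\Gamma w-a|\le\eta$ on $P_2$. Then $w-a\le\eta$ on $P_2$. Moreover, for every $z\in P_1$ there is $\zeta\in P_1$ with $\mathfrak c(\zeta)\le2\eta$ and $(w-a)(z+\zeta)\ge-\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The maximum $g$ is the value at $\xi=0$ of the concave envelope of the function $\xi\mapsto\max_s(w(z+\zeta)-\mathfrak c(\zeta))$. So there is $b\in\R^n$ with
\[
 g+b\cdot\xi\ge w(z+\zeta)-\mathfrak c(\zeta)\quad\text{on }P,
\]
with equality on the support of $\pi$. We have $|g|\le c_1\kappa$. Taking $s=0$ and $|\xi|=\sqrt{c_1}$ gives $|b|\le3\sqrt{c_1}\,\kappa$. Where equality holds, $\mathfrak c(\zeta)\le2c_1\kappa+|b||\xi|$. Hence $|\xi|^2+|s|\le Cc_1$ there.

(ii) We may assume that $a=0$. Then $w\le\Gamma w\le\eta$ on $P_2$. For an optimal $\pi$ at $z\in P_1$, the nonnegative function $\eta-w(z+\zeta)+\mathfrak c(\zeta)$ has mean at most $2\eta$. So it is at most $2\eta$ at some $\zeta$.
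\end{proof}

\begin{lemma}\label{l:trunc}
Let $|Z_0|=1$ and $\ell=D\delta(Z_0)$, and let $\kappa$ be smaller than a universal constant. Let $w$ be continuous in $P_4$ with $|w|\le c_1\kappa/2$. Suppose that $\delta(Z_0+\D w)\le\delta(Z_0)$ in the viscosity sense. Then for every $\eta>0$ there is $g\in C^\infty(P_1)$ such that
\begin{equation}\label{e:g}
 |g-\Gamma w|\le\eta,\qquad |\D g|\le C\kappa,\qquad \int_{P_1}\big(\ell(\D g)-C|\D g|^2\big)_+\le\eta .
\end{equation}
The constant $C$ is independent of $\kappa$ and $\eta$.
\end{lemma}

\begin{proof}
A small translation in time followed by a sup-convolution changes $w$ as little as we wish and preserves the inequality. So we may assume that $w$ is semiconvex in $(x,t)$ and $|w|\le c_1\kappa$ in a neighborhood of $P_3$. Then $\Gamma w$ is semiconvex too, being a supremum of averages of translates of $w$.

Put $W=w-\frac\kappa2|x|^2+\kappa t$ and $\widehat W=\Gamma w-\frac\kappa2|x|^2+\kappa t$. Then
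\[
 \widehat W(x,t)=\max\Big\{\sum_ip_iW(x_i,t_i):\ p_i>0,\ \sum_ip_i=1,\ \sum_ip_ix_i=x,\ t_i\le t\Big\},
\]
where $z_i=(x_i,t_i)\in z+P_1$. By Lemma \ref{l:local}(i) the optimal points lie in $z+P_{1/100}$. Hence $\widehat W$ is concave in $x$ and nondecreasing in $t$. It follows that $\Gamma w$ is $C^{1,1}$ in $x$, Lipschitz in $t$, and twice differentiable almost everywhere. We will show that at every point $z$ of twice differentiability
\begin{equation}\label{e:ae}
 |\D\Gamma w|\le C\kappa,\qquad \ell(\D\Gamma w)\le C|\D\Gamma w|^2 .
\end{equation}
A mollification of $\Gamma w$ then satisfies \eqref{e:g}.

Let $B=D^2\widehat W(z)\le0$, and let $(p_i,z_i)$ be optimal at $z$. The function
\[
 (\xi_1,\xi_2,\dots,s)\mapsto\sum_ip_iW(x_i+\xi_i,t_i+s)-\widehat W\Big(x+\sum_ip_i\xi_i,\,t+s\Big)
\]
has a local maximum at the origin. Replace $\widehat W$ by its second order Taylor polynomial, make the maximum strict by a small quadratic term, and apply Jensen's lemma \cite[Lemma A.3]{cil92}. We obtain limits $(B_i,\beta_i)$ of values of $\D W$ at points of twice differentiability tending to $z_i$, such that
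\[
 \sum_ip_i\beta_i=\partial_t\widehat W(z),\qquad
 \sum_ip_i\,\xi_i\cdot B_i\xi_i\le\Big(\sum_ip_i\xi_i\Big)\cdot B\Big(\sum_ip_i\xi_i\Big)
\]
for all $\xi_i$. In particular $B_i\le p_iB\le0$ and $\sum_ip_iB_i\le B$. By optimality, $W(x_i,t_i-s)\le W(z_i)$ for small $s>0$. Since $\beta_i$ is the time component of a subgradient of $W$ at $z_i$, we get $\beta_i\ge0$.

The pairs $Y_i=(B_i+\kappa I,\beta_i-\kappa)$ satisfy $\delta(Z_0+Y_i)\le\delta(Z_0)$. By \eqref{e:ell}, this forces $|B_i|+\beta_i\le C\kappa$. Taylor's formula for $\delta$ at $Z_0$ then gives $\ell(Y_i)\le C\kappa^2$. Averaging over $i$, and using that $\ell$ is decreasing in the matrix variable, we obtain
\[
 |\D\Gamma w(z)|\le C\kappa,\qquad \ell(\D\Gamma w(z))\le C\kappa^2 .
\]

It remains to improve the second bound to \eqref{e:ae}. If $\Gamma w(z)=w(z)$, then $\Gamma w$ touches $w$ from above at $z$. So $\delta(Z_0+\D\Gamma w(z))\le\delta(Z_0)$, and Taylor's formula gives \eqref{e:ae}.

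If $\Gamma w(z)>w(z)$, it is enough to see that $|\D\Gamma w(z)|\ge\kappa$. If some $x_i\ne x$, then $\widehat W(\cdot,t)$ is affine on the convex hull of the $x_i$. So $B$ has a zero eigenvalue, and $D^2\Gamma w(z)$ has the eigenvalue $\kappa$. If all $x_i=x$, then $\widehat W(x,\cdot)$ is constant on an interval $[t_i,t]$ with $t_i<t$. So $\partial_t\Gamma w(z)=-\kappa$.
\end{proof}

\section{Extremal Frames}\label{s:flat}

The following proposition takes the place of the maximum principle.

\begin{proposition}\label{p:flat}
Let $c_0>0$ be universal and let $|Z_0|=1$. There is no sequence of frames $(w_k,X_k)$ with $\theta_k\to0$ such that
\begin{itemize}
\item[(a)] $\|w_k\|\to0$, and the jets $Z_k$ tend to $Z_0$;
\item[(b)] the defect in $Q_{10}$ is at most $m_k$, and $m_k\to\delta(Z_0)$;
\item[(c)] at every point of $Q_{10}$, the field is at distance at least $c_0$ from $Z_0$.
\end{itemize}
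\end{proposition}

\begin{proof}
Suppose that such a sequence exists. We drop the index $k$ and write $Z=(X,y)$ for $Z_k$. We will choose small universal constants $\kappa$ and then $\mu$, with $\sqrt\mu$ much smaller than $\kappa$. After that we choose small numbers $\nu$ and then $\eta$. Finally we let $k\to\infty$, and $o(1)$ refers to this limit with all other parameters fixed. The constants $C$ do not depend on $\kappa,\mu,\nu,\eta$.

\medskip
\emph{Step 1. Stopping scales.}
For $z\in Q_8$ and $r\le1$, consider the subframes with center $z$ and scale $r$ for which $q$ is affine in $(x,t)$. By \eqref{e:jet}, exactly one value of $\partial_tq$ makes the jet equal to $Z$. We fix the spatial gradient of $q$ by requiring the new function to vanish at the points $(e_j,0)$, $1\le j\le n$. Call this function $w_{z,r}$. Let $\sigma(z)$ be the largest $r\in\{r_*^j:j\ge0\}$ for which
\[
 \sup_{Q_1}|w_{z,r}|>\mu .
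\]

We check that $\sigma(z)$ exists and that $\inf_z\sigma(z)>0$ for each large $k$. Fix $k$ and let $r\to0$. Then $\partial_{tt}w_{z,r}=O(r^{4/\alpha-2})$ tends to $0$. So, uniformly in $z$ and up to errors that tend to $0$ on $Q_1$, the function $w_{z,r}$ is a polynomial with Hessian $D^2w(z)$. By \eqref{e:split}, its time derivative is $(\theta/c_\theta)(\partial_t^\alpha w(z)-y)$. By (c), $\sup_{Q_1}|w_{z,r}|\ge c\,c_0>\mu$ for small $r$.

On the other hand, (a) and \eqref{e:sub} give $\|w_{z,r}\|=o(1)$ for each fixed $r$, uniformly in $z$. Hence $\sup_z\sigma(z)=o(1)$.

By \eqref{e:sub}, the function $w_{z,r_*r}$ differs from $(w_{z,r})^{r_*}$ by $b\cdot x+b't$, where
\[
 |b|\le C\sup_{Q_1}|w_{z,r}|,\qquad |b'|\le C\theta\|w_{z,r}\| .
\]
If $\sup_{Q_1}|w_{z,r}|\le\mu$ and $\|w_{z,r}\|\le1$, then \eqref{e:decay} yields
\[
 \|w_{z,r_*r}\|\le C\sqrt\mu+\tfrac12\|w_{z,r}\| .
\]
By induction, and by \eqref{e:sub} for the intermediate scales,
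\begin{equation}\label{e:small}
 \|w_{z,r}\|\le C\sqrt\mu\qquad\text{for }\sigma(z)\le r\le1 .
\end{equation}
We take $\mu$ so small that all these functions are bounded by $c_1\kappa/2$ in $Q_{10}$.

\medskip
\emph{Step 2. The truncated function.}
For $z\in Q_8$ let
\[
 \rho(z)=\sup_{z'\in Q_8}\big(\sigma(z')-|z-z'|/100\big).
\]
Then $\rho\ge\sigma$, $\sup\rho=o(1)$, and $\rho$ is Lipschitz with constant $1/100$. Choose a maximal family of points $z_i\in Q_6$ for which the balls $\{|z-z_i|\le\rho(z_i)/100\}$ are disjoint. The family is finite. Put
\[
 r_i=\rho(z_i),\qquad Q^i=Q_{r_i}(z_i),\qquad w_i=w_{z_i,r_i}.
\]
The cylinders $Q^i$ have bounded overlap, intersecting cylinders have comparable radii, and $\sum_i|Q^i|\le C$. Let $\Omega=B_4\times[-5,-\frac12]$. For $z\in\Omega$, maximality applied at the point $z+\rho(z)(0,\frac12)$ shows that $z\in z_i+r_i(B_{1/2}\times[-\frac34,-\frac14])$ for some $i$.

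Fix a smooth function with values in $[0,1]$, supported in the interior of $Q_1$. We require it to equal $1$ on $B_{1/2}\times[-\frac34,-\frac14]$, and on all of $Q_1$ except a set of measure at most $\nu$. Let $\chi_i$ be its rescaled copy on $Q^i$, and put $\psi_i=\chi_i\prod_{j<i}(1-\chi_j)$. Then $\sum_i\psi_i=1$ on $\Omega$. At every point of $\Omega$ outside a set of measure $C\nu$, one of the $\psi_i$ equals $1$.

By \eqref{e:small}, (b) and Proposition \ref{p:closure}, every limit of functions $w_i$ as $k\to\infty$ satisfies the hypotheses of Lemma \ref{l:trunc}. The set of these limits is totally bounded in $C(P_4)$. Apply Lemma \ref{l:trunc} to the members of a finite $\eta$-net. This gives a \emph{finite} family of smooth functions, independent of $k$, with the following property. For large $k$ and every $i$, some member $g_i$ satisfies the last two bounds in \eqref{e:g} and
\[
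 |g_i-\Gamma w_i|\le3\eta\quad\text{in }P_1 .
\]
Writing $\zeta_i=r_i^{-1}(z-z_i)$, we define
\[
 \varphi(z)=\sum_i\psi_i(z)\,r_i^2\,(g_i-w_i)(\zeta_i),\qquad h=w+\varphi,\qquad
 Y(z)=\sum_i\psi_i(z)\,(\D g_i)(\zeta_i).
\]
The function $\varphi$ is supported in $Q_7$ and satisfies $|\varphi|\le C\rho^2$ and $[\varphi]_{\gamma,\HH}=o(1)$. With $\ell=D\delta(Z_0)$, the bounds \eqref{e:g} give
\begin{equation}\label{e:Y}
 |Y|\le C\kappa,\qquad \int_\Omega\big(\ell(Y)-C|Y|^2\big)_+\le C(\nu+\eta).
\end{equation}

\medskip
\emph{Step 3. The derivatives of $h$.}
Fix a smooth function $0\le\chi\le1$ supported in $B_3\times(-4,-1)$ and equal to $1$ on $B_2\times[-3,-2]$. Let $z\in\supp\chi$ and $\max(\sigma(z),\rho(z)/2)\le r\le\rho(z)$. Define
\[
 \tilde h=w_{z,r}+r^{-2}\varphi(z+r\,\cdot).
\]
This is $r^{-2}h(z+r\,\cdot)$ minus an affine function. We claim that on $P_2$
\begin{equation}\label{e:picture}
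 |\tilde h-\Gamma w_{z,r}|\le C\eta+o(1),\qquad
 |\D\tilde h-Y(z+r\,\cdot)|\le C_\nu\sqrt\eta+o(1),
\end{equation}
and that $|\tilde h|+|\partial_t\tilde h|+|\partial_{tt}\tilde h|\le C_{\nu,\eta}$.

Only boundedly many $Q^i$ meet $z+rP_2$, and they have $r/2\le r_i\le4r$. Express $w_i$ in the new coordinates and multiply it by $(r_i/r)^2$. The result is $w_{z,r}-a_i$, where $a_i$ is affine in $(x,t)$ and has bounded coefficients by \eqref{e:small}. Both frames have the jet $Z$, and one is a subframe of the other. So $\partial_ta_i=O(\theta)$ by \eqref{e:sub}. Let $\tilde g_i$ be $g_i$ transformed in the same way, plus $a_i$. Then $\tilde h=\sum_i\psi_i(z+r\,\cdot)\,\tilde g_i$ on $P_2$. This gives the bound on $\tilde h$ and its time derivatives.

The change of coordinates affects \eqref{e:env} in two ways. It changes the range of $\zeta$, which does not matter by Lemma \ref{l:local}(i). It also multiplies $\kappa|s|$ by $(r_i/r)^{2\theta/\alpha}=1+O(\theta)$. Hence
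\[
 |\tilde g_i-\Gamma w_{z,r}|\le C\eta+o(1)
\]
wherever both terms are defined in $P_3$, and the first bound in \eqref{e:picture} follows.

Moreover, $\D\tilde g_i$ equals $\D g_i$ at the corresponding point, up to $o(1)$. Where the supports of $\chi_i$ and $\chi_j$ overlap, we have $|\tilde g_i-\tilde g_j|\le C\eta+o(1)$ on a spatial ball whose radius depends only on $\nu$. The Hessians are bounded, so $|D\tilde g_i-D\tilde g_j|\le C_\nu\sqrt\eta+o(1)$ there. The derivatives of the $\psi_i$ sum to zero. So Leibniz's rule gives the second bound in \eqref{e:picture}.

Now take $r=\rho(z)$ and apply \eqref{e:split} to $\tilde h$ at the origin. Since $\T w_{z,r}(0)=y$, we obtain
\[
 |\partial_t^\alpha h(z)-y-\partial_t\tilde h(0)|\le C_{\nu,\eta}\theta+C\theta\,\mathfrak M(z),
\]
where
\[
 \mathfrak M(x,t)=\int_{\rho(x,t)^{2/\alpha}}^\infty\frac{(\rho^2\mathbf 1_{Q_7})(x,t-s)}{s^{1+\alpha}}\,ds .
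\]
In this integral $\rho(x,t-s)\le2s^{\alpha/2}$. Let $v\ge0$ be a function of $t$, and let $v^*$ be its Hardy--Littlewood maximal function. By Fubini's theorem, for each $x$,
\[
 \int v(t)\,(\mathfrak M\mathbf 1_\Omega)(x,t)\,dt\le C\int\mathbf 1_{Q_7}(x,t')\,v^*(t')\,dt'\le C\|v\|_{L^2}.
\]
So $\|\mathfrak M\|_{L^2(\Omega)}\le C$. Together with \eqref{e:picture}, this proves
\begin{equation}\label{e:fieldh}
 \big\|(D^2h,\partial_t^\alpha h-y)-Y\big\|_{L^2(\supp\chi)}\le\omega,\qquad \omega:=C_\nu\sqrt\eta+o(1).
\end{equation}

\medskip
\emph{Step 4. The function $Y$ is small.}
We have $\sup_{Q_{10}}|h|+[h]_{\gamma,Q_{10}}=o(1)$. Also $\T h=y+o(1)$ in $Q_{10}$, by \eqref{e:tail}. Since $D^2h$ is bounded near $\supp\chi$, interpolation gives $Dh=o(1)$ on $\supp\chi$. Hence $D^2(\chi h)=\chi D^2h+o(1)$.

Extend $\chi h$ by zero to $\R^{n+1}$. By \eqref{e:split},
\begin{align*}
 \partial_t^\alpha(\chi h)-\chi(\partial_t^\alpha h-\T h)
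 &=\T(\chi h)+\frac{c_\theta}\theta h\,\partial_t\chi\\
 &\quad+c_\theta\int_0^1\frac{(\chi(t-s)-\chi(t))h(t-s)+s\,\partial_t\chi(t)h(t)}{s^{1+\alpha}}\,ds .
\end{align*}
The numerator is $o(1)s^{1+\gamma/2}$, and $\theta<\gamma/4$ for large $k$. So the right side is $o(1)$ in $L^2(\R^{n+1})$. Put $V=(D^2(\chi h),\partial_t^\alpha(\chi h))$. By \eqref{e:fieldh},
\[
 \|V-\chi Y\|_{L^2(\R^{n+1})}\le\omega+o(1).
\]

With $b_0,b$ as in \eqref{e:ell}, the function $\ell(V)$ is obtained from $\chi h$ by the Fourier multiplier $b_0(i\tau)^\alpha+b\xi\cdot\xi$. Its modulus is at least $c(|\tau|^\alpha+|\xi|^2)$, because $\alpha\le 11/10$. By Plancherel's theorem,
\[
 \|V\|_{L^2}\le C\|\ell(V)\|_{L^2}.
\]
Moving the derivatives onto $\chi$, we also find $\int\chi\,\ell(V)=o(1)$.

Let $N=\int\chi^2|Y|^2$, and assume as we may that $\omega\le1$. Using these two facts and \eqref{e:Y}, we obtain
\begin{align*}
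 N&\le C\int\chi^2\ell(Y)^2+C\omega+o(1)\\
 &\le C\kappa\int\chi^2\big(2\ell(Y)_+-\ell(Y)\big)+C\omega+o(1)\\
 &\le C\kappa N+C(\nu+\eta+\omega)+o(1).
\end{align*}
We fix $\kappa$ so that $C\kappa\le1/2$. Then
\begin{equation}\label{e:upper}
 N\le C(\nu+\eta+\omega)+o(1).
\end{equation}

\medskip
\emph{Step 5. The function $Y$ is not small.}
Call $z$ \emph{distinguished} if $\rho(z)\le2\sigma(z)$. Let $z\in\supp\chi$ be distinguished, and put $r=\sigma(z)$. We claim that
\begin{equation}\label{e:lower}
 \int_{P_2}|Y(z+r\zeta)|^2\,d\zeta\ge c_2
\end{equation}
when $\eta$ and $\omega$ are small, where $c_2>0$ depends only on $\kappa,\mu,n,\lambda,\Lambda$.

Suppose that the integral is small. By \eqref{e:picture}, $\D\tilde h$ is bounded and is small in $L^2(P_2)$. By compactness, $\tilde h$ is uniformly close on $P_2$ to an affine function $a(x)$ with bounded coefficients. By \eqref{e:picture}, so is $\Gamma w_{z,r}$. Lemma \ref{l:local}(ii) and the H\"older bound \eqref{e:small} show that $w_{z,r}$ is uniformly close to $a$ on $P_1$. Since $w_{z,r}$ vanishes at $0$ and at the points $(e_j,0)$, the function $a$ is small. So $\sup_{Q_1}|w_{z,r}|\le\mu$, which contradicts the definition of $\sigma(z)$. This proves \eqref{e:lower}.

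Given $z\in B_1\times[-\frac83,-\frac73]$, choose $z'$ with $\sigma(z')-|z-z'|/100\ge\rho(z)/2$. Then $|z-z'|\le100\sigma(z')$, and
\[
 \rho(z')\le\rho(z)+|z-z'|/100\le2\sigma(z').
\]
So the balls of radius $100\sigma(z')$ centered at distinguished points $z'$ cover this set. By Vitali's lemma, a disjoint subfamily has total measure at least $c$. For large $k$ its members lie in $\{\chi=1\}$. Summing \eqref{e:lower} over them gives $N\ge c\,c_2$.

This contradicts \eqref{e:upper} if we choose $\nu$ small, then $\eta$ small, and then $k$ large.
\end{proof}

\section{H\"older Continuity}\label{s:holder}

We can now bound the defect of a solution.

\begin{proposition}\label{p:defect}
Let $\theta$ be smaller than a universal constant. If $U\in C_c^2(\HH)$ satisfies \eqref{e:pucci} in $Q_3$, then the frame $(U-U(0),0)$ has defect at most $C([U]_{\gamma,\HH}+A)$ in $Q_2$.
\end{proposition}

\begin{proof}
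Put $d(z)=3-|z|$ and
\[
 m=\sup\ d(z)^2\big(\delta(Z')-\e\|w'\|\big).
\]
The supremum is over all touching subframes of the given frame or of its negative, with center $z\in Q_3$ and scale $r\le\min(1,d(z))$. It is enough to show that $m\le C([U]_{\gamma,\HH}+A)$.

Consider a touching subframe of $U$, with polynomial $q$. Then $D^2q\ge D^2U(z)$ and $\partial_tq\le\partial_tU(z)$. By \eqref{e:jet},
\[
 \T w'(0)\le c_\theta\int_{r^{2/\alpha}}^\infty\frac{U(x,t-s)-U(z)+s\partial_tU(z)}{s^{1+\alpha}}\,ds ,
\]
which is bounded above independently of $z$ and $r$. By \eqref{e:ell}, $m<\infty$.

Comparing $q$ with $U$ at the points $(x\pm re,t)$, $|e|=1$, and $(x,t-r^{2/\alpha})$ gives in addition
\[
 D^2q\ge-2r^{\gamma-2}[U]_{\gamma,\HH}\,I,\qquad r^{2/\alpha}\partial_tq\le r^\gamma[U]_{\gamma,\HH}.
\]
So by \eqref{e:jet} and \eqref{e:ell},
\begin{equation}\label{e:crude}
 \delta(Z')\le Cr^{\gamma-2}[U]_{\gamma,\HH}.
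\end{equation}

Suppose that the proposition is false. Then there are $\theta_k\to0$ and solutions $U_k$ with $m_k>k([U_k]_{\gamma,\HH}+A_k)$. Choose touching subframes, with centers $z_k$ and scales $r_k$, for which the expression defining $m_k$ is at least $(1-1/k)m_k$. Changing the sign of $U_k$ if necessary, we may assume that they are subframes of $U_k$. By \eqref{e:crude}, $r_k/d(z_k)\to0$.

Divide the $k$th subframe by $L_k=|Z'|+\|w'\|$. Call the result $(w_k,X_k)$, with jet $Z_k$, so that $|Z_k|+\|w_k\|=1$. Its defect in $Q_{10}$ is at most
\[
 m_k'=m_kL_k^{-1}(d(z_k)-10r_k)^{-2},
\]
and
\begin{equation}\label{e:extremal}
 \delta(Z_k)-\e\|w_k\|\ge(1-o(1))\,m_k' .
\end{equation}
In particular $m_k'$ is bounded, and $A_k/L_k\le Cm_k'A_k/m_k\to0$.

Pass to a subsequence with $w_k\to w$, $Z_k\to Z_0$ and $m_k'\to m'\ge0$. The zero polynomial touches $w$ from above at the origin. So Proposition \ref{p:closure} gives $\delta(Z_0)\le m'$. Comparing with \eqref{e:extremal}, we conclude that
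\[
 \|w_k\|\to0,\qquad |Z_0|=1,\qquad \delta(Z_0)=m'\ge0 .
\]
By \eqref{e:pucci} and \eqref{e:margin}, the field $\mathbf F_k$ of the frame satisfies
\[
 \delta(\mathbf F_k)+c_*|\mathbf F_k|\le A_k/L_k\to0\quad\text{in }Q_{10}.
\]
On the other hand $\delta(Z_0)+c_*|Z_0|\ge c_*$. Since $\delta$ is Lipschitz, $|\mathbf F_k-Z_0|\ge c_0$ for large $k$, with a universal $c_0>0$. This contradicts Proposition \ref{p:flat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We take $\beta=2\gamma$. We choose $\alpha_0\le1+\beta/8$ so that Lemma \ref{l:holder} and Proposition \ref{p:defect} apply. Let $M=\sup|u|$.

Suppose that $Q_{12r}(z)\subset Q_1$. Let $U$ be the product of $u(z+r\,\cdot)$ with a smooth cutoff that equals $1$ on $Q_5$ and is supported in $Q_6$. By \eqref{e:march}, $U$ satisfies \eqref{e:pucci} in $Q_3$ with $r^2A+CM$ in place of $A$. The frame $(U-U(0),0)$ has norm and jet bounded by $C[U]_{\gamma,\HH}$. Proposition \ref{p:defect} and Lemma \ref{l:holder} therefore give
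\begin{equation}\label{e:pre}
 r^{2\gamma}[u]_{2\gamma,Q_r(z)}\le C\big(r^\gamma[u]_{\gamma,Q_{6r}(z)}+M+A\big).
\end{equation}

Let $S$ be the supremum of the left side over all such cylinders. It is finite because $u\in C^2(Q_1)$. Considering separately pairs of points at distance at most $r/2$ and more than $r/2$, we see that
\[
 r^{2\gamma}[u]_{2\gamma,Q_{6r}(z)}\le C(S+M).
\]
By interpolation, $r^\gamma[u]_{\gamma,Q_{6r}(z)}\le C\sqrt{M(S+M)}$. So \eqref{e:pre} gives
\[
 S\le C\sqrt{M(S+M)}+C(M+A),
\]
and hence $S\le C(M+A)$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
By scaling, Theorem \ref{t:main} gives, for every $R>0$,
\begin{equation}\label{e:global}
 [u]_\beta\le C\big(R^{-\beta}\sup|u|+R^{2-\beta}A\big).
\end{equation}
Letting $R\to\infty$ proves (i).

In case (ii) we have $\sup|u|\le T^{\alpha\beta/2}[u]_\beta$. Take $R=LT^{\alpha/2}$ in \eqref{e:global} with a large universal $L$. The first term on the right is then absorbed, and (ii) follows.

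In case (iii), the difference quotients of $u$ in space and backward in time satisfy \eqref{e:pucci} with $A=\operatorname{Lip}f$. So (ii) bounds the $C^\beta$ norms of $Du$ and $\partial_tu$. An integration by parts in \eqref{e:march} gives
\[
 \partial_t^\alpha u(x,t)=\frac{\theta}{\Gamma(1-\theta)}\int_0^\infty\frac{\partial_tu(x,t)-\partial_tu(x,t-s)}{s^{1+\theta}}\,ds .
\]
Since $\theta\le\beta/8$, this function is bounded in $C^{\beta/2}$ in the variable $x$. At each time, $u$ thus solves the elliptic equation $F(D^2u)=\partial_t^\alpha u-f$ with a H\"older right hand side. If $F$ is convex or concave, the Evans--Krylov theorem and Caffarelli's Schauder estimate \cite[Chapters 6 and 8]{cc95} give the bound for $D^2u$.
\end{proof}

\section{A Counterexample}\label{s:example}

\begin{proof}[Proof of Theorem \ref{t:example}]
Let $0<\theta<1$. Call a function $g$ antiperiodic if $g(t+\pi)=-g(t)$. Define $k$ on $[0,\pi]$ by
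\[
 k'(s)=\frac1{\Gamma(\theta)}\sum_{j\ge0}(-1)^j(s+j\pi)^{\theta-1},\qquad k(\pi)=-k(0),
\]
and extend it antiperiodically. Then $k$ is continuous. It is smooth on $(0,\pi)$, where $k'>0$. So it has exactly one zero $t_*\in(0,\pi)$, and $k<0$ on $(t_*-\pi,t_*)$.

For a smooth antiperiodic $g$, put
\[
 v(t)=-\int_0^\pi g(t-s)k(s)\,ds .
\]
Then $v'(t)=-\Gamma(\theta)^{-1}\int_0^\infty g(t-s)s^{\theta-1}\,ds$. Comparing Fourier coefficients, we find $\partial_t^\alpha v=-g$.

Let $g$ be the sum of $\eta\sin t$ and the antiperiodic extension of a nonnegative mollifier of width $\eta$ centered at $t_0$. As $\eta\to0$, the function $v$ tends to $-k(\cdot-t_0)$ uniformly, and in $C^1$ near $t=0$. This convergence is uniform for $t_0$ near $\pi-t_*$. For $t_0=\pi-t_*$, the limit vanishes at $0$, has a positive derivative there, and is positive on $(0,\pi)$. Its value at $0$ changes sign as $t_0$ crosses $\pi-t_*$.

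By the intermediate value theorem, for small $\eta$ we can choose $t_0$ so that
\[
 v(0)=0,\qquad v'(0)>0,\qquad v>0\ \text{ on }(0,\pi).
\]
The function $g$ has the same three properties. So $a=g/v$ is smooth, positive and $\pi$-periodic, and $u(x,t)=v(t)\cos x_1$ solves $\partial_t^\alpha u=a(t)\Delta u$.

A dilation of $x$ multiplies $a$ by a constant, so we may assume that $\lambda\le a\le\Lambda$ when $\Lambda/\lambda\ge\max a/\min a$. The functions $u(Nx,N^{2/\alpha}t)$, $N\ge1$, are then uniformly bounded solutions of equations of the form \eqref{e:main} with $f=0$. They are not equicontinuous on any open set.
\end{proof}

\end{document}
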